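\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ah}{\widehat A}
\newcommand{\Lh}{\widehat L}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\BSPL}{B\mathrm{SPL}}
\newcommand{\BSO}{B\mathrm{SO}}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\res}{res}
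\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Dom}{Dom}

\title{An integrality theorem for Busemann \(G\)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C70; Secondary 57R10, 57R20, 57Q50, 19K56}
\keywords{Busemann \(G\)-space, smoothing obstruction, \(\widehat A\)-genus,
Milnor manifold, microbundle, signature operator}

\begin{document}

\begin{abstract}
We prove that the Atiyah--Hirzebruch integrality theorem holds at the
prime \(2\) for Busemann \(G\)-spaces. If a closed \(KO\)-orientable PL
manifold carries a \(G\)-space metric, then its twisted \(\widehat A\)-genera
have odd denominators, and they have even numerators in dimensions
\(8k+4\). No regularity of the metric is assumed. It follows that the
Milnor manifolds of all dimensions \(4k\geq8\) admit no \(G\)-space metric,
and neither does a certain PL manifold homotopy equivalent to the
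quaternionic projective plane. The proof uses bisectors to deform the
de Rham operator, and midpoints to compare the resulting index with a
power operation in \(K\)-theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Busemann introduced \(G\)-spaces in order to do Finsler geometry without
calculus \cite{Busemann}. They are the complete, locally compact geodesic
spaces in which short segments can be prolonged in exactly one way. The
basic question about them is how close these axioms come to forcing a
Finsler manifold. Its best known form is the Busemann conjecture, that a
finite-dimensional \(G\)-space is a topological manifold. This was proved
in dimensions at most four by Busemann, Krakus \cite{Krakus} and Thurston
\cite{Thurston}. In higher dimensions Fujioka and Gu proved it when small
balls are convex \cite{FGConvex}, and they established the disjoint disks
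property in general \cite{FGDDP}.

This paper concerns the next part of the same question: \emph{which}
manifolds are \(G\)-spaces? Every closed smooth manifold is one, by means
of a Riemannian metric. Conversely, a \(G\)-space has a \(C^1\) atlas under
suitable curvature bounds or differentiability assumptions, by work of
Berestovskii, Pogorelov and Fujioka--Gu; see \cite{FGFinsler} and the
references there. Without such assumptions the distance function can be
very irregular \cite[Appendix~A]{FGConvex}, and no tangent spaces are
available. One might therefore expect that the axioms cannot tell a
smooth manifold from a piecewise linear (PL) one.

We show that they can. The classical way to prove that a PL manifold has
no smooth structure is to show that it violates an integrality theorem
for smooth manifolds, and a principal such theorem is the one of Atiyah
and Hirzebruch on the \(\Ah\)-genus \cite{AH}. At the prime \(2\), that
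theorem is a consequence of Busemann's axioms. Put
\[
 R_n=\Z\Bigl[\frac1{2^{2j-1}-1}:1\leq j\leq n/4\Bigr],
 \qquad
 a_n=\begin{cases}2,&n\equiv4\pmod 8,\\1,&\text{otherwise.}\end{cases}
\]
Every element of \(R_n\) has odd denominator.

\begin{theorem}\label{thm:main}
Let \(X\) be a closed connected \(KO\)-orientable PL manifold of dimension
\(n\). If the topology of \(X\) is induced by a \(G\)-space metric, then
\[
 \bigl\langle \ph(\eta)\,\Ah(X),[X]\bigr\rangle\in a_nR_n
\]
for every real vector bundle \(\eta\) over \(X\).
\end{theorem}

The metric need not be related to the PL structure in any way.
Orientability in \(KO\)-theory depends only on the homotopy type of \(X\).
It holds, for example, if \(X\) is homotopy equivalent to a smooth spin
manifold.

For the Milnor--Kervaire examples, the theorem recovers the whole
\(2\)-primary part of the smoothing obstruction.

\begin{corollary}\label{cor:milnor}
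Let \(W\) be a compact connected parallelizable smooth \(4k\)-manifold,
\(k\geq2\), whose boundary is a homotopy sphere \(\Sigma\). If the closed PL
manifold \(W\cup\operatorname{cone}(\Sigma)\) admits a \(G\)-space metric,
then \(\sign W\) is divisible by \(2^{2k+1}a_{4k}\), and \(\Sigma\) has odd
order in the group of homotopy spheres. In particular, the Milnor
manifold of dimension \(4k\) and signature \(8\) admits no \(G\)-space metric.
\end{corollary}

The obstruction is not a homotopy invariant.

\begin{corollary}\label{cor:HP}
There is a closed PL \(8\)-manifold which is homotopy equivalent to
\(\mathbb HP^2\) and admits no \(G\)-space metric.
\end{corollary}

We know of no earlier example of a closed PL manifold without a
\(G\)-space metric. We do not obtain a complete answer to the question
above. Theorem~\ref{thm:main} assumes that \(X\) is a PL manifold, so it
does not address the Busemann conjecture. It also says nothing at the
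primes inverted in \(R_n\), so it does not show that \(G\)-spaces are
smoothable.

\subsection{Idea of the proof}

The geometry enters twice. First, a direction \(v\) at a point \(x\)
determines two points \(p,q\) on the geodesic through \(x\), equidistant from
\(x\). The function \(d(p,\cdot)-d(q,\cdot)\) has no critical points near
\(x\), in a topological sense, and it changes sign when \(v\) is reversed.
After multiplying \(X\) by a Euclidean space, we use these functions to
split a line off the tangent microbundle over the space of unoriented
directions (Proposition~\ref{prop:splitting}). The monotonicity behind
this step goes back to Krakus and Thurston, and it also drives the
level-changing motion of \cite{FGDDP}.

Such a splitting allows a Witten deformation \cite{Witten} of the de Rham
operator of a PL manifold. The Hodge star is compatible with the
deformation, provided that it is combined with reversal of directions.
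We obtain a class in the equivariant \(K\)-theory of the tangent bundle,
where the group of order two acts by geodesic symmetries. On the fixed
set this class records the signature operator
(Sections~\ref{sec:operator} and~\ref{sec:character}).

Second, the midpoint map identifies the geodesic symmetry with the
interchange of the two factors of \(X\times X\). Our class can therefore
be compared with the external square of a Thom class. The comparison
expresses the Hirzebruch class through the Adams operation \(\psi^2\), up
to a factor congruent to \(1\) modulo \(2\). Solving this relation for
\(\Ah\) proves the theorem (Section~\ref{sec:midpoint}).

The closest earlier work is that of Weiss \cite{Weiss86,Weiss93}. He
showed that odd families of smooth Morse functions with two critical
points restrict the diffeomorphism type of a homotopy sphere, and he
applied this to pinched Riemannian metrics. Our use of an odd family of
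functions follows his idea. The link between vector fields and
divisibility of the signature is classical \cite{AD}. Euler classes of
Euclidean bundles in \(K\)-theory, and their self-duality, are due to
Dwyer, Weiss and Williams \cite{DWW,WWIII}. Signature operators for
measurable metrics and their families are due to Teleman and Hilsum
\cite{Teleman,Hilsum}. Expressing the Hirzebruch class by means of
\(\psi^2\) is familiar from Sullivan's work \cite{Sullivan}.

\subsection{Conventions and basic terminology}

We use the definition of a \(G\)-space in \cite{Busemann}; see also
\cite[Definition~2.1]{BHR}. A \emph{segment} is an isometric embedding of
a compact interval. If \(X\) is a compact \(G\)-space, there is \(r>0\) with
the following properties; see \cite[Sections~2 and~3]{BHR}.
\begin{enumerate}[label=(G\arabic*)]
\item Points at distance at most \(20r\) are joined by a unique segment.
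\item Every nondegenerate segment of length at most \(20r\) is an initial
part of a unique segment of length \(20r\).
\end{enumerate}
By compactness, these segments depend continuously on the data.

The Pontryagin character is denoted by \(\ph\). If the total rational
Pontryagin class is written formally as \(\prod(1+x_i^2)\), then
\[
 \Ah=\prod\frac{x_i/2}{\sinh(x_i/2)},\qquad
 \Lh=\prod\frac{x_i/2}{\tanh(x_i/2)}.
\]
We write \(\psi^2\) both for the Adams operation and for multiplication by
\(4^j\) on \(H^{4j}(-;\Q)\), so that \(\ph\psi^2=\psi^2\ph\). The doubling
formula for \(\sinh\) gives
\begin{equation}\label{eq:LA}
 \Lh=\Ah^{\,2}/\psi^2\Ah .
\end{equation}
A PL manifold is \emph{\(KO\)-orientable} if its stable tangent
microbundle has a Thom class in real \(K\)-theory.

Let \(C_2\) be the group of order two and \(\sigma\) its sign representation.
For a class \(w\) in \(KO_{C_2}\), let \(\res w\) be the underlying
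nonequivariant class. The restriction of \(w\) to the fixed set has the
form \(w_++w_-\sigma\), and we put \(\tr w=w_+-w_-\). Both \(\res\) and \(\tr\)
are multiplicative.

\section{Small metric spheres and bisectors}\label{sec:bisectors}

In this section \(X\) is a compact \(G\)-space which is a topological
\(n\)-manifold. We work in the \(\ell^2\)-product \(Y=X\times\R^\ell\), where
\(\ell\geq1\), and identify \(X\) with \(X\times\{0\}\). Put \(N=n+\ell\). The
Euclidean factor makes the small spheres manifolds, and later it will
put us in a stable range.

A segment in \(Y\) is a pair of segments traversed at constant speeds, so
(G1) and (G2) hold in \(Y\). Let \(\Sigma_p\) be the sphere of radius \(r\)
about \(p\in Y\). For \(v\in\Sigma_p\) there is a unique segment
\(\gamma_v\colon[-10r,10r]\to Y\) with \(\gamma_v(0)=p\) and
\(\gamma_v(r)=v\). The map \((v,t)\mapsto\gamma_v(t)\), \(t>0\), gives polar
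coordinates about \(p\), and these vary continuously with \(p\).

\begin{lemma}\label{lem:monotone}
Let \(v\in\Sigma_p\), \(d(p,q)\leq2r\), and \(0\leq t<t'\leq3r\). Then
\[
 |d(q,\gamma_v(t'))-d(q,\gamma_v(t))|\leq t'-t.
\]
If the difference inside the absolute value equals \(t'-t\), then
\(q=\gamma_v(s)\) for some \(s\leq t\). If it equals \(t-t'\), then
\(q=\gamma_v(s)\) for some \(s\geq t'\).
\end{lemma}

\begin{proof}
The estimate is the triangle inequality. In the first equality case,
the segment from \(\gamma_v(t')\) to \(q\) passes through \(\gamma_v(t)\), so
it follows \(\gamma_v\) by (G1) and (G2). The second case is the same with
\(t\) and \(t'\) exchanged.
\end{proof}

\begin{lemma}\label{lem:spheres}
There are homeomorphisms \(h_{p,q}\colon\Sigma_p\to\Sigma_q\), defined for
\(d(p,q)<r\) and depending continuously on \((p,q)\). Each \(\Sigma_p\) is a
closed topological \((N-1)\)-manifold.
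\end{lemma}

\begin{proof}
Consider the ellipsoid \(\{z:d(p,z)+d(q,z)=4r\}\). Its points have distance
between \(r\) and \(3r\) from both foci. For \(v\in\Sigma_p\), the function
\(t+d(q,\gamma_v(t))\) is strictly increasing on \([r,3r]\) by
Lemma~\ref{lem:monotone}, because \(d(p,q)<r\). It is less than \(3r\) at
\(t=r\) and greater than \(5r\) at \(t=3r\). Thus radial projection from \(p\)
maps the ellipsoid homeomorphically onto \(\Sigma_p\). The same holds for
\(q\), and we let \(h_{p,q}\) be the resulting composite. Continuity in
\((p,q)\) follows from uniqueness and compactness.

For the second assertion we may take \(p\in X\). Near a point
\((x,w)\in\Sigma_p\) with \(w\neq0\), the map \((x,w)\mapsto(x,w/|w|)\) is an
open embedding into \(X\times S^{\ell-1}\). Let \(L\) be the sphere of radius
\(r\) about \(p\) in \(X\). Near a point with \(w=0\), the direction of \(x\) from
\(p\), together with \(w\), gives an open embedding into \(L\times\R^\ell\).
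This space is a manifold, since \(L\times\R\) is homeomorphic to a
punctured open ball in \(X\).
\end{proof}

Define
\[
 T=\{(x,a)\in X\times Y:d(x,a)\leq r\},\qquad
 S=\{(x,v)\in X\times Y:d(x,v)=r\},
\]
and regard \(X\) as the diagonal in \(T\). The geodesic symmetries
\(\gamma_v(t)\mapsto\gamma_v(-t)\) define an action of \(C_2\) on \(T\) with
fixed set \(X\). We write \(-v=\gamma_v(-r)\). Equivariantly, \(T\) is the
mapping cylinder of the projection \(S\to X\). By Lemma~\ref{lem:spheres},
\(S\) and \(P=S/C_2\) are closed topological manifolds. Let \(\lambda\) be the
line bundle associated with the double cover \(S\to P\).

Let \(\tau\) be the microbundle \(X\to X\times Y\to X\). It has rank \(N\), and
it is the sum of the tangent microbundle of \(X\) and a trivial bundle.

\begin{proposition}\label{prop:splitting}
The pullback of \(\tau\) to \(P\) is isomorphic to \(\beta\oplus\lambda\) for
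some topological microbundle \(\beta\) of rank \(N-1\).
\end{proposition}

\begin{proof}
For \((x,v)\in S\), put \(p=-v\), \(q=v\), and
\[
 f_v(z)=d(p,z)-d(q,z),\qquad H_v=f_v^{-1}(0).
\]
Then \(x\in H_v\), \(f_{-v}=-f_v\) and \(H_{-v}=H_v\).

Note that \(x\in\Sigma_p\), and let \(w\in\Sigma_p\) satisfy \(d(w,x)<r\). We
claim that \(f_v\circ\gamma_w\) is strictly increasing on \([0,2r]\).
Otherwise Lemma~\ref{lem:monotone} gives \(q=\gamma_w(s)\) with \(s<2r\).
Since \(d(p,q)=2r\), this means \(s=-2r\), and hence \(d(q,w)=3r\). But
\(d(q,w)<2r\), which proves the claim.

It follows that
\[
 \gamma_w(t)\longmapsto\bigl(w,f_v(\gamma_w(t))\bigr)
\]
is a homeomorphism from a neighborhood of \(x\) in \(Y\) onto a neighborhood
of \((x,0)\) in \(\Sigma_p\times\R\). In polar coordinates this map is a
strictly monotone change of the radial variable, jointly continuous in
all the data. It is therefore also a homeomorphism in families over \(S\).

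In particular, radial projection from \(p\) identifies the germ of \(H_v\)
at \(x\) with that of \(\Sigma_p\). For \(p\) near a fixed point \(p_0\),
compose it with \(h_{p,p_0}\) and with a chart of the manifold
\(\Sigma_{p_0}\). This shows that the germs \((H_v,x)\) form a microbundle of
rank \(N-1\) over \(S\). It descends to a microbundle \(\beta\) over \(P\).

For \(z\) near \(x\), let \(\pi_p(z)\) be the point of \(H_v\) on the ray from
\(p\) through \(z\). We have shown that \((\pi_p,f_v)\) is a homeomorphism of
germs \((Y,x)\to(H_v\times\R,(x,0))\). By symmetry, so is \((\pi_q,f_v)\).
The two maps agree on \(H_v\). Define \(\pi_v(z)\) to be \(\pi_p(z)\) if
\(f_v(z)\geq0\), and \(\pi_q(z)\) if \(f_v(z)\leq0\). Then \((\pi_v,f_v)\) is
again a homeomorphism of germs, in families over \(S\). Since
\(\pi_{-v}=\pi_v\) and \(f_{-v}=-f_v\), it descends to the required
isomorphism over \(P\).
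\end{proof}

\section{The de Rham operator of a split bundle}\label{sec:operator}

We now attach a \(K\)-theory class to a splitting of the kind just
constructed. No \(G\)-space appears in this section or the next. From now
on \(N\) is a positive multiple of \(8\).

Let \(\xi\) be an oriented PL microbundle of rank \(N\) over a finite
polyhedron \(B\). It is the germ, along a section, of a PL bundle \(E\to B\)
with fiber \(S^N\), and \(E\) is unique up to isomorphism \cite{KL}. We
regard \(B\) as the image of the section and write
\(KO(\xi)=KO(E,E\setminus B)\).

\begin{definition}
A \emph{splitting} of \(\xi\) consists of a PL map \(\pi\colon B'\to B\) of
finite polyhedra and a PL isomorphism \(\pi^*\xi\cong\xi'\oplus\R\). The
splitting is \emph{odd} if \(B'\) has a free PL involution, \(\pi\) is
invariant, and the isomorphism is pulled back from an isomorphism with
\(\xi''\oplus\lambda\) over \(B'/C_2\). Here \(\xi''\) is a PL microbundle and
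\(\lambda\) is the line bundle of the double cover. We write \(M_\pi\) for
the mapping cylinder of \(\pi\).
\end{definition}

Identify the PL sphere with the round sphere by a piecewise smooth
homeomorphism. The transition maps \(h_b\) of \(E\) are then uniformly
bi-Lipschitz, and their differentials depend continuously on \(b\) in
measure. Indeed, for fixed \(b_0\) and almost every \(z\), the point
\((b_0,z)\) is interior to a simplex of linearity that contains all the
vertical directions. The vertical derivative is the same on every
simplex having that one as a face.

A \emph{vertical metric} is a family of measurable Riemannian metrics on
the fibers which, in local trivializations, are uniformly equivalent to
the round metric and depend continuously on the base point in measure.
Vertical metrics exist by partition of unity, and they form a convex
set. For any one of them, the real \(L^2\) forms on the fibers make up a
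continuous field of Hilbert spaces.

We recall the following facts about a single fiber
\cite{Teleman,Hilsum}. The exterior derivative, defined on all \(L^2\)
forms whose distributional derivative is in \(L^2\), is closed and is
invariant under bi-Lipschitz maps. Its adjoint is \(d^*=-{*d*}\), and
\(D=d+d^*\) is self-adjoint. For a covector \(e\), put
\[
 c(e)=e\wedge{}-\iota_e,\qquad \hat c(e)=e\wedge{}+\iota_e .
\]
A Lipschitz function \(\phi\) preserves \(\Dom D\), and
\([D,\phi]=c(d\phi)\).

Let \(\epsilon\) be the grading by parity of degree. Let
\(\kappa=c(e_1)\cdots c(e_N)\) for an oriented orthonormal coframe. This is
the involution that defines the signature operator. It anticommutes
with \(D\) and commutes with \(\epsilon\) and with every \(\hat c(e)\).
Consequently
\begin{equation}\label{eq:J}
 J=\epsilon\kappa\quad\text{satisfies}\quad
 J^2=1,\quad J\epsilon=\epsilon J,\quad JD=DJ,\quad
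 J\hat c(e)=-\hat c(e)J .
\end{equation}

\begin{lemma}\label{lem:resolvent}
Let \(g_j\) be measurable metrics on \(S^N\), uniformly equivalent to the
round metric, which converge in measure to \(g\). Let \(Z_j\) be uniformly
bounded \(g_j\)-symmetric endomorphism fields on forms, converging in
measure to \(Z\). Then the resolvents \((D_{g_j}+Z_j+i)^{-1}\) are compact,
and they converge in norm to \((D_g+Z+i)^{-1}\).
\end{lemma}

\begin{proof}
Let \(\omega_j\to\omega\) weakly in \(L^2\), and put
\(\alpha_j=(D_{g_j}+Z_j+i)^{-1}\omega_j\). The images of \(d\) and \(d^*\) are
orthogonal, so \(\alpha_j\), \(d\alpha_j\) and \(d{*_j}\alpha_j\) are bounded in
\(L^2\). Pass to a subsequence with weak limit \(\alpha\). The operators
\(*_j\) and \(Z_j\) converge strongly, together with their adjoints, and \(d\)
is weakly closed. Hence \(\alpha=(D_g+Z+i)^{-1}\omega\).

By the Hodge decomposition for the round metric and Rellich's theorem,
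we can write \(\alpha_j-\alpha=d\beta_j+\zeta_j\), where \(\beta_j\) and
\(\zeta_j\) tend to zero in \(L^2\). Therefore
\[
 \langle\alpha_j-\alpha,\alpha_j\rangle_{g_j}
 =\langle\beta_j,d^*_{g_j}\alpha_j\rangle_{g_j}
  +\langle\zeta_j,\alpha_j\rangle_{g_j}\longrightarrow0.
\]
Also \(\langle\alpha_j-\alpha,\alpha\rangle_{g_j}\to0\) by weak convergence.
Thus \(\alpha_j\to\alpha\) strongly. Taking the metrics and endomorphisms
constant gives compactness, and the general case then gives convergence
in norm.
\end{proof}

The family \(D\) thus has an index with coefficients in any
\(U\in KO(\xi)\). We write \(\chi(U)\in KO(B)\) for the index graded by
\(\epsilon\), and \(s(U)\in KO(B)\) for the index graded by \(\kappa\).

Suppose now that \(\xi\) has a splitting, and let \(\theta\) be the
coordinate on the summand \(\R\). Choose a vertical metric \(g'\) on
\(\pi^*E\) which has the product form \(g_{\xi'}+d\theta^2\) near the section.
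Choose a PL function \(\phi\colon\pi^*E\to[0,1]\) which is supported in this
product region and equals \(1\) near the section. On each fiber put
\[
 Z=\phi\,\hat c(d\theta).
\]
This operator is self-adjoint and odd, and \(Z^2=\phi^2\).

\begin{lemma}\label{lem:estimate}
On all fibers over \(B'\), uniformly,
\[
 \|\phi\,(D_{g'}+tZ+i)^{-1}\|\longrightarrow0\qquad(t\to\infty).
\]
\end{lemma}

\begin{proof}
Write \(\hat c=\hat c(d\theta)\). We first show that if \(\alpha\in\Dom D\)
has compact support in the product region, then \(\hat c\alpha\in\Dom D\)
and \(D\hat c\alpha=-\hat cD\alpha\). Translations in \(\theta\) preserve the
metric. By mollifying in \(\theta\) and using that \(D\) is closed, we may
therefore assume that \(\partial_\theta\alpha\in L^2\). The assertion then
follows by adding the anticommutation relations
\[
 \{d,d\theta\wedge\}=0,\quad \{d,\iota_{d\theta}\}=\partial_\theta,\quad
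 \{d^*,\iota_{d\theta}\}=0,\quad \{d^*,d\theta\wedge\}=-\partial_\theta .
\]

It follows that \(Z\) preserves \(\Dom D\) and that
\(DZ+ZD=-\hat c\,c(d\phi)\). This operator has norm at most some constant
\(C\) on all fibers. Hence
\[
 \|(D+tZ)\alpha\|^2\geq t^2\|\phi\alpha\|^2-Ct\|\alpha\|^2
 \qquad(\alpha\in\Dom D).
\]
For \(\alpha=(D+tZ+i)^{-1}\omega\) we obtain
\(\|\phi\alpha\|^2\leq t^{-2}(1+Ct)\|\omega\|^2\).
\end{proof}

\begin{proposition}\label{prop:index}
A splitting of \(\xi\) determines a \(KO(B)\)-linear map
\[
 V\colon KO(\xi)\longrightarrow KO(M_\pi,B'),
\]
natural under pullback of split bundles, such that \(V(U)\) restricts to
\(\chi(U)\) on \(B\). If the splitting is odd, then \(V\) lifts to
\(KO_{C_2}(M_\pi,B')\), and the lift satisfies \(\tr V(U)=s(U)\).
\end{proposition}

\begin{proof}
Write \(M_\pi\setminus B'=B\cup(B'\times(0,\infty))\), with \(B\) at \(t=0\),
and pull \(E\) back to this space. Choose a vertical metric \(g\) on \(E\). On
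\(B'\times[0,1]\) interpolate linearly from \(\pi^*g\) to \(g'\), and use \(g'\)
for \(t\geq1\). Consider the family of odd self-adjoint operators
\[
 \mathcal D=D+\max(t-1,0)\,Z .
\]
By Lemma~\ref{lem:resolvent} its resolvents form a continuous family of
compact operators.

Choose an open neighborhood \(O\) of \(B\) in \(E\) whose pullback to \(B'\)
lies in \(\{\phi=1\}\). The algebra \(C_0(O)\) acts on each fiber by
multiplication. Compactly supported PL functions on \(O\) have uniformly
bounded commutators with \(\mathcal D\), and these commutators vary
strongly continuously. For \(f\in C_0(O)\), the norm of
\(f(\mathcal D+i)^{-1}\) tends to zero as \(t\to\infty\), by
Lemma~\ref{lem:estimate}. Thus \(\mathcal D\) is an unbounded real Kasparov
module \cite{BJ,Kasparov}, and it defines a class
\[
 [\mathcal D]\in KKO\bigl(C_0(O),C_0(M_\pi\setminus B')\bigr).
\]
A class \(U\in KO(\xi)\) restricts to
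\(KO(E,E\setminus O)=KO_0(C_0(O))\). We define \(V(U)\) to be its Kasparov
product with \([\mathcal D]\).

Shrinking \(O\) does not change \(V(U)\). After shrinking the support of
\(\phi\), any two choices of metrics and cutoffs are joined by linear
interpolation. So \(V\) is independent of the choices, and it is therefore
natural. It is \(KO(B)\)-linear because the whole construction is
fiberwise over \(B\). Its restriction to \(B\) is \(\chi\) by definition.

If the splitting is odd, choose \(g'\) and \(\phi\) invariant. The involution
of \(B'\) then reverses the sign of \(\theta\), and hence of \(Z\). Let \(C_2\)
act on the field of Hilbert spaces by this involution composed with \(J\).
By \eqref{eq:J}, the action preserves the grading and the family
\(\mathcal D\), and it commutes with \(C_0(O)\). So \([\mathcal D]\) is an
equivariant class. Over the fixed set \(B\) the action is by \(J\). The index
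on \(\{J=1\}\) minus the index on \(\{J=-1\}\) is the index graded by
\(\epsilon J=\kappa\). This proves that \(\tr V(U)=s(U)\).
\end{proof}

\section{The Pontryagin character of the index}\label{sec:character}

We compute the characters of the classes just defined by comparison with
vector bundles. Fix \(n\). We use two known facts, both valid when \(N\) is
large enough compared with \(n\).
\begin{enumerate}[label=(H\arabic*)]
\item The map \(\BSO(N)\to\BSPL(N)\) is an isomorphism on rational
cohomology in degrees at most \(n\).
\item The space \(F=\PL(N)/\PL(N-1)\) is \((N-2)\)-connected, and
\[
 \pi_{N-1+j}(F)\otimes\Q\cong K_j(\Z)\otimes\Q\qquad(0\leq j\leq n).
\]
This group is \(\Q\) for \(j=0\), and it vanishes for positive even \(j\).
\end{enumerate}
Fact (H1) follows from stability for \(\PL(N)/\mathrm O(N)\) and the
finiteness of the groups of homotopy spheres \cite{KM,KS}. For (H2), one
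has \(F\simeq\Top(N)/\Top(N-1)\) by \cite[Essay~V]{KS}. These spaces form a
spectrum equivalent to Waldhausen's \(A(*)\) \cite{Waldhausen}, and they
approximate it in a range growing with \(N\) \cite{Igusa}. The rational
homotopy groups of \(A(*)\) are \(K_*(\Z)\otimes\Q\), which were computed by
Borel \cite{Borel}. See \cite[Section~1.5]{WWSurvey} for an account.

Let \(u\) be the Thom class of \(\xi\) in ordinary cohomology. For
\(U\in KO(\xi)\), define \(b(U)\in H^{4*}(B;\Q)\) by \(\ph U=b(U)u\).

\begin{proposition}\label{prop:character}
Suppose that \textup{(H1)} and \textup{(H2)} hold and that \(N>n+2\). For
every splitting of \(\xi\) there is a class \(\delta\in H^N(M_\pi,B';\Q)\)
such that, for all \(U\in KO(\xi)\),
\begin{align*}
 \ph V(U)&=b(U)\,\delta&&\text{in degrees at most }N+n,\\
 \ph s(U)&=\pm2^{N/2}\,\Lh(\xi)\,b(U)&&\text{in degrees at most }n.
\end{align*}
\end{proposition}

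The point of the first formula is that \(\delta\) has no components of
degree greater than \(N\).

\begin{proof}
Let \(U_0\in KO(\xi)\otimes\Q\) be the class with \(\ph U_0=u\). By linearity
it suffices to treat \(U_0\). The classes \(\ph V(U_0)\) and \(\ph s(U_0)\) are
natural, so they are pulled back from universal classes
\[
 \mathbf v\in H^{4*}(\BSPL(N),\BSPL(N-1);\Q),\qquad
 \mathbf s\in H^{4*}(\BSPL(N);\Q).
\]
The image \(\bar{\mathbf v}\) of \(\mathbf v\) in \(H^*(\BSPL(N);\Q)\) is the
universal class for \(\ph\chi(U_0)\).

If \(\xi\) is a vector bundle, we may take for \(E\) the sphere bundle of
\(\xi\oplus\R\) with a fiberwise piecewise smooth triangulation
\cite{Putz}. A smooth fiber metric is a vertical metric in our sense, so
\(D\) is the usual de Rham operator. The class \(U_0\) is supported near the
section, where the vertical tangent bundle is \(\xi\). The Atiyah--Singer
theorem for families \cite{AS} therefore shows that, on \(\BSO(N)\),
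\begin{equation}\label{eq:smooth}
 \mathbf s=\pm2^{N/2}\Lh,\qquad \bar{\mathbf v}=\pm e,
\end{equation}
where \(e\) is the Euler class. With (H1), this proves the second formula.

For the first, use the Serre spectral sequence
\[
 H^p\bigl(\BSPL(N);\widetilde H^{q-1}(F;\Q)\bigr)
 \Longrightarrow H^{p+q}(\BSPL(N),\BSPL(N-1);\Q)
\]
in total degrees at most \(N+n\). A nonzero term has \(q\geq N\) and
\(p\leq n\), and \(p\) is even by (H1). In this range the rational homology
and homotopy of \(F\) agree. By (H2), the only terms of even total degree
are therefore those with \(q=N\). Hence, in degrees at most \(N+n\),
\[
 \mathbf v=\delta_0\,(P_0+P_1+P_2+\cdots),
\]
where \(\delta_0\) generates the relative cohomology in degree \(N\), and
\(P_j\in H^{4j}(\BSPL(N);\Q)\). Restrict this equation to \(\BSO(N)\), whose
rational cohomology is a polynomial ring. By \eqref{eq:smooth}, the
image of \(\delta_0P_0\) is nonzero, and the image of \(\delta_0P_j\) is zero
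for \(j>0\). Thus \(P_j\) vanishes on \(\BSO(N)\) for \(0<4j\leq n\), and (H1)
gives \(P_j=0\). Take \(\delta\) to be the pullback of \(\delta_0P_0\).
\end{proof}

\section{From midpoints to integrality}\label{sec:midpoint}

Let \(X\) be as in Theorem~\ref{thm:main}. Choose \(\ell\geq1\) so that
\(N=n+\ell\) is a multiple of \(8\) for which
Proposition~\ref{prop:character} applies. We return to the notation
\(Y\), \(T\), \(S\), \(P\), \(\tau\) of Section~\ref{sec:bisectors}. The PL structure of \(X\)
makes \(\tau\) a PL microbundle. Choose a Thom class \(U\in KO(\tau)\), and
define \(A\in H^{4*}(X;\Q)\) by
\[
 \ph U=A^{-1}u.
\]
We orient \(X\) so that \(A\) has constant term \(1\). Let
\(\Lambda\subset H^{4*}(X;\Q)\) be the ring \(\ph(KO(X)\otimes R_n)\).

\begin{lemma}\label{lem:class}
There are classes \(V\in KO_{C_2}(T,T\setminus X)\) and
\(\delta\in H^N(T,T\setminus X;\Q)\) such that
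\[
 \ph\res V=A^{-1}\delta,\qquad
 \ph\tr V=\pm2^{N/2}\Lh(X)A^{-1}.
\]
\end{lemma}

\begin{proof}
The closed manifold \(P\) has the homotopy type of a finite polyhedron
\(P'\) \cite{KS}. Let \(S'\to P'\) be the corresponding double cover, and
choose a PL map \(P'\to X\) in the homotopy class of the projection. By
Proposition~\ref{prop:splitting}, the pullback of \(\tau\) to \(P'\) is
topologically isomorphic to \(\beta\oplus\lambda\).

For \(m\geq5\), the map \(\Top(m)/\PL(m)\to\Top/\PL\) is a homotopy
equivalence \cite[Essay~V]{KS}. Hence the square
\[
 \begin{array}{ccc}
 B\PL(N-1)\times B\mathrm O(1)&\longrightarrow&B\PL(N)\\
 \downarrow&&\downarrow\\
 B\Top(N-1)\times B\mathrm O(1)&\longrightarrow&B\Top(N)
 \end{array}
\]
is homotopy cartesian. So the pullback of \(\tau\) to \(P'\) is PL isomorphic
to the sum of a PL microbundle and \(\lambda\). This is an odd splitting of
\(\tau\) over \(\pi\colon S'\to X\).

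The pair \((M_\pi,S')\) is equivariantly homotopy equivalent to \((T,S)\),
and \(S\) is an equivariant deformation retract of \(T\setminus X\). Let
\(V=V(U)\) be the class of Proposition~\ref{prop:index}. By excision and
the Thom isomorphism for \(\tau\), the cohomology of \((T,T\setminus X)\)
vanishes above degree \(N+n\). The formulas now follow from
Proposition~\ref{prop:character}.
\end{proof}

We next use midpoints to turn \(V\) into a class on the fiberwise square of
\(\tau\), where an equivariant Thom class is available.

\begin{proposition}\label{prop:relation}
There is \(\omega\in1+2\Lambda\) such that
\[
 \Lh(X)=\omega\,A^2/\psi^2A .
\]
\end{proposition}

\begin{proof}
By \cite{Kister}, the diagonal has an open neighborhood \(O\subset T\) which
is an \(\R^N\)-bundle over \(X\), with the diagonal as zero section. Let
\[
 Q=O\times_XO=\{(x,a,b):(x,a),(x,b)\in O\},
\]
with \(C_2\) exchanging \(a\) and \(b\). We regard \(X\) as the subset
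\(\{x=a=b\}\). The fixed set is a copy of \(O\). Atiyah's external square
\cite{AtiyahPower} gives a class \(U^{[2]}\in KO_{C_2}(Q,Q\setminus X)\) with
\begin{equation}\label{eq:square}
 \res U^{[2]}=U\times U,\qquad \tr U^{[2]}=\psi^2U .
\end{equation}

This is an equivariant Thom class. Indeed, each fiber of \(Q\) is the
representation \(\R^N\oplus N\sigma\). It is spin and has dimension
divisible by \(8\), so its compactly supported \(KO_{C_2}\)-theory is free on
a Bott class \cite{AtiyahBott}. The operation \(\tr\) takes that class to
\(\pm2^{N/2}\) times the Bott class of \(\R^N\), this number being the trace
of the involution on the difference of the half-spin representations.
By \eqref{eq:square}, the restriction of \(U^{[2]}\) to the fiber is
therefore the Bott class times an element of \(RO(C_2)\) whose two
character values are \(\pm1\). Such an element is a unit. A Mayer--Vietoris
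argument over \(X\) now shows that multiplication by \(U^{[2]}\) is an
isomorphism
\[
 KO_{C_2}(X)\longrightarrow KO_{C_2}(Q,Q\setminus X).
\]

For \((x,a,b)\in Q\), let \(m\) be the midpoint of the segment from \(a\) to
\(b\), and let \(\bar m\in\R^\ell\) be its Euclidean component. Define
\begin{align*}
 \mu&\colon Q\to T,& \mu(x,a,b)&=(m-\bar m,\,a-\bar m),\\
 \nu&\colon Q\to X\times Y,& \nu(x,a,b)&=(x,m),
\end{align*}
where subtraction means translation in the Euclidean factor. The
geodesic symmetry at \(m\) exchanges \(a\) and \(b\), so \(\mu\) is equivariant.
The map \(\nu\) is invariant. The preimages of the diagonals are \(\{a=b\}\)
and \(\{m=x\}\), and these meet exactly in \(X\). Regarding \(U\) as a class on
the pair \((X\times Y,(X\times Y)\setminus X)\), we can therefore write
\begin{equation}\label{eq:w}
 \mu^*V\cdot\nu^*U=w\,U^{[2]},\qquad w=w_++w_-\sigma\in KO_{C_2}(X).
\end{equation}
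Both \(\mu\) and \(\nu\) commute with the projections to \(X\) up to homotopy,
since \(Q\) deformation retracts to \(X\).

Apply \(\ph\res\) to \eqref{eq:w}. By Lemma~\ref{lem:class},
\[
 A^{-2}\,\mu^*\delta\cdot\nu^*u=\ph(w_++w_-)\,A^{-2}\,(u\times u).
\]
The class \(\mu^*\delta\cdot\nu^*u\) has degree \(2N\), so it is a rational
multiple of \(u\times u\). Hence \(\ph(w_++w_-)\) is a constant.

Now apply \(\ph\tr\). On the fixed set \(O\), the map \(\mu\) takes values in
\(X\), and \(\nu\) is the inclusion. We obtain
\[
 \pm2^{N/2}\Lh(X)A^{-1}\cdot A^{-1}u
 =\ph(w_+-w_-)\cdot2^{N/2}(\psi^2A)^{-1}u .
\]
Thus \(\Lh(X)=\omega A^2/\psi^2A\), where \(\omega=\pm\ph(w_+-w_-)\). This
equation shows that \(\omega\) has constant term \(1\). Since \(\ph(w_++w_-)\)
is constant, the part of \(\omega\) of positive degree is that of
\(\mp2\ph w_-\). So \(\omega\in1+2\Lambda\).
\end{proof}

\begin{lemma}\label{lem:solve}
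Let \(f\in H^{4*}(X;\Q)\) have constant term \(1\). If
\(\psi^2f/f^2\in1+2\Lambda\), then \(f\in\Lambda\).
\end{lemma}

\begin{proof}
An element \(h\in\Lambda\) with constant term \(1\) is a unit of \(\Lambda\).
The congruence \(\psi^2h\equiv h^2\pmod{2\Lambda}\) shows that
\(\psi^2h/h^2\in1+2\Lambda\). We may therefore divide \(f\) by any such \(h\)
without affecting the hypothesis or the conclusion.

Suppose that \(f\neq1\). Let \(f_j\in H^{4j}(X;\Q)\) be its first nonzero
component of positive degree, so that \(1\leq j\leq n/4\). Write
\(\psi^2f/f^2=1+2y\) with \(y\in\Lambda\). The first nonzero component of \(2y\)
is \((4^j-2)f_j\). Hence
\[
 h=1+\frac{y}{2^{2j-1}-1}\in\Lambda
\]
agrees with \(f\) through degree \(4j\). Replace \(f\) by \(f/h\) and repeat.
After finitely many steps we reach \(f=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(f=A/\Ah(X)\). By \eqref{eq:LA} and Proposition~\ref{prop:relation},
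we have \(\psi^2f/f^2=\omega\in1+2\Lambda\). Lemma~\ref{lem:solve} shows
that \(f\) is a unit of \(\Lambda\). Therefore
\begin{equation}\label{eq:final}
 \Ah(X)\in A\cdot\Lambda .
\end{equation}

It remains to recall the Riemann--Roch theorem for the orientation \(U\).
Embed \(X\) in a sphere \(S^{n+q}\) with a normal microbundle of rank \(q\)
divisible by \(8\). The class \(U\) determines a \(KO\)-theory Thom class for
the normal bundle, whose character is \(A\) times the ordinary Thom class.
Multiply it by \(\zeta\in KO(X)\) and pull back along the Pontryagin--Thom
collapse. The result is an element of \(\widetilde{KO}(S^{n+q})\) whose
character evaluates to \(\pm\langle\ph(\zeta)A,[X]\rangle\). By Bott
periodicity this number lies in \(a_n\Z\). Together with \eqref{eq:final},
this gives \(\langle\ph(\eta)\Ah(X),[X]\rangle\in a_nR_n\).
\end{proof}

\section{Manifolds without \texorpdfstring{\(G\)}{G}-space metrics}

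We finish by applying Theorem~\ref{thm:main} to the classical examples of
nonsmoothable PL manifolds.

\begin{proof}[Proof of Corollary~\ref{cor:milnor}]
Let \(X=W\cup\operatorname{cone}(\Sigma)\). Its stable normal bundle is
trivial over \(W\), so it is pulled back from a bundle over the sphere
\(X/W\). Composing the Pontryagin--Thom collapse with the induced map of
Thom spaces shows that the top cell splits off the Thom space of this
bundle over \(S^{4k}\). The bundle is therefore stably fiber homotopy
trivial, and \(X\) is \(KO\)-orientable.

The Pontryagin classes of \(X\) vanish below the top degree. Comparing the
coefficients of \(p_k\) in \(\Ah\) and in the signature formula gives
\[
 \langle\Ah(X),[X]\rangle=-\frac{\sign W}{2^{2k+1}(2^{2k-1}-1)} .
\]
By Theorem~\ref{thm:main}, \(\sign W\) is divisible by \(2^{2k+1}a_{4k}\).
This number is at least \(32\), which excludes signature \(8\).

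The group \(bP_{4k}\) is cyclic, its order is an odd multiple of
\(2^{2k-2}a_{4k}\), and \(\Sigma\) is \((\sign W)/8\) times a generator
\cite{KM,Levine}. Hence \(\Sigma\) has odd order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HP}]
Let \(\xi_{h,j}\) be the rank four vector bundle over \(S^4\) with clutching
map \(v\mapsto q^hvq^j\), where \(q\) is a unit quaternion \cite{Milnor}. The
Thom space \(X_h\) of \(\xi_{h,1-h}\) is a closed PL \(8\)-manifold
\cite{EK}. It has signature \(1\), and \(p_1^2[X_h]=4(2h-1)^2\). Eliminating
\(p_2\) by the signature theorem gives
\[
 \langle\Ah(X_h),[X_h]\rangle
 =\frac{p_1^2[X_h]-4}{896}=\frac{h(h-1)}{56}.
\]
The manifold \(X_h\) is \(3\)-connected and is smooth away from a point.
Since \(\pi_7(G/\mathrm O)=0\), its stable tangent spherical fibration comes
from a vector bundle, which is necessarily spin. So \(X_h\) is
\(KO\)-orientable. By Theorem~\ref{thm:main}, it can admit a \(G\)-space
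metric only if \(8\) divides \(h(h-1)\). This fails for \(h=13\).

The top cell of \(X_h\) is attached to \(S^4\) by the image of \(\xi_{h,1-h}\)
under the homomorphism \(J\colon\pi_3(\mathrm{SO}(4))\to\pi_7(S^4)\). We have
\(\xi_{13,-12}=\xi_{1,0}+12\,\xi_{1,-1}\). The bundle \(\xi_{1,-1}\) reduces
to \(\mathrm{SO}(3)\), so its image under \(J\) is the suspension of an
element of \(\pi_6(S^3)\cong\Z/12\). Thus \(X_{13}\) is homotopy equivalent
to \(X_1=\mathbb HP^2\).
\end{proof}

The same computation excludes \(X_2\), the manifold that Milnor used to
detect the first exotic sphere.

\begin{remark}
The obstruction survives taking products. Let \(X\) be a closed connected
\(KO\)-orientable PL manifold, and let \(Z\) be a closed connected smooth spin
manifold. If \(X\times Z\) has a \(G\)-space metric, we may restrict
\eqref{eq:final} to \(X\times\{z\}\). The conclusion of
Theorem~\ref{thm:main} then holds for \(X\), with \(R_{n+\dim Z}\) in place
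of \(R_n\). For example, no product of a Milnor manifold with a sphere or a
torus admits a \(G\)-space metric.
\end{remark}

\begin{remark}
The odd denominators enter only in Lemma~\ref{lem:solve}, but we do not
know how to remove them. The first undecided case of
Corollary~\ref{cor:milnor} has dimension \(8\) and signature \(32\), where
\(\Sigma\) has order \(7\). A \(G\)-space metric on that manifold would give a
\(G\)-space with no smooth structure.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AtiyahPower} M.~F. Atiyah, \emph{Power operations in \(K\)-theory},
Quart. J. Math. Oxford (2) \textbf{17} (1966), 165--193.

\bibitem{AtiyahBott} M.~F. Atiyah, \emph{Bott periodicity and the index of
elliptic operators}, Quart. J. Math. Oxford (2) \textbf{19} (1968), 113--140.

\bibitem{AD} M.~F. Atiyah and J.~L. Dupont, \emph{Vector fields with finite
singularities}, Acta Math. \textbf{128} (1972), 1--40.

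\bibitem{AH} M.~F. Atiyah and F.~Hirzebruch, \emph{Riemann--Roch theorems for
differentiable manifolds}, Bull. Amer. Math. Soc. \textbf{65} (1959), 276--281.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic
operators: IV}, Ann. of Math. (2) \textbf{93} (1971), 119--138.

\bibitem{BJ} S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et
op\'erateurs non born\'es dans les \(C^*\)-modules hilbertiens}, C. R. Acad.
Sci. Paris S\'er. I \textbf{296} (1983), 875--878.

\bibitem{BHR} V.~N. Berestovskii, D.~M. Halverson and D.~Repov\v{s},
\emph{Locally \(G\)-homogeneous Busemann \(G\)-spaces}, Differential Geom. Appl.
\textbf{29} (2011), 299--318.

\bibitem{Borel} A.~Borel, \emph{Stable real cohomology of arithmetic groups},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem{Busemann} H.~Busemann, \emph{The Geometry of Geodesics}, Academic
Press, New York, 1955.

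\bibitem{DWW} W.~Dwyer, M.~Weiss and B.~Williams, \emph{A parametrized index
theorem for the algebraic \(K\)-theory Euler class}, Acta Math. \textbf{190}
(2003), 1--104.

\bibitem{EK} J.~Eells and N.~H. Kuiper, \emph{Manifolds which are like
projective planes}, Publ. Math. IH\'ES \textbf{14} (1962), 5--46.

\bibitem{FGFinsler} T.~Fujioka and S.~Gu, \emph{Finsler structure of Busemann
\(G\)-spaces}, arXiv:2606.13346.

\bibitem{FGConvex} T.~Fujioka and S.~Gu, \emph{Busemann \(G\)-spaces with convex
balls}, arXiv:2608.20800.

\bibitem{FGDDP} T.~Fujioka and S.~Gu, \emph{The disjoint disks property for
Busemann \(G\)-spaces}, arXiv preprint, September 2026.

\bibitem{Hilsum} M.~Hilsum, \emph{Signature operator on Lipschitz manifolds and
unbounded Kasparov bimodules}, Lecture Notes in Math. \textbf{1132}, Springer,
1985, 254--288; \emph{Fonctorialit\'e en \(K\)-th\'eorie bivariante pour les
vari\'et\'es lipschitziennes}, \(K\)-Theory \textbf{3} (1989), 401--440.

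\bibitem{Igusa} K.~Igusa, \emph{The stability theorem for smooth
pseudoisotopies}, \(K\)-Theory \textbf{2} (1988), 1--355.

\bibitem{Kasparov} G.~G. Kasparov, \emph{The operator \(K\)-functor and
extensions of \(C^*\)-algebras}, Math. USSR-Izv. \textbf{16} (1981), 513--572.

\bibitem{KM} M.~A. Kervaire and J.~W. Milnor, \emph{Groups of homotopy
spheres: I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem{KS} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational Essays on
Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Stud.
\textbf{88}, Princeton Univ. Press, 1977.

\bibitem{Kister} J.~M. Kister, \emph{Microbundles are fibre bundles}, Ann. of
Math. (2) \textbf{80} (1964), 190--199.

\bibitem{Krakus} B.~Krakus, \emph{Any 3-dimensional \(G\)-space is a manifold},
Bull. Acad. Polon. Sci. \textbf{16} (1968), 737--740.

\bibitem{KL} N.~H. Kuiper and R.~K. Lashof, \emph{Microbundles and bundles. I},
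Invent. Math. \textbf{1} (1966), 1--17.

\bibitem{Levine} J.~P. Levine, \emph{Lectures on groups of homotopy spheres},
Lecture Notes in Math. \textbf{1126}, Springer, 1985, 62--95.

\bibitem{Milnor} J.~Milnor, \emph{On manifolds homeomorphic to the 7-sphere},
Ann. of Math. (2) \textbf{64} (1956), 399--405.

\bibitem{Putz} H.~Putz, \emph{Triangulation of fibre bundles}, Canad. J. Math.
\textbf{19} (1967), 499--513.

\bibitem{Sullivan} D.~Sullivan, \emph{Geometric Topology: Localization,
Periodicity and Galois Symmetry (the 1970 MIT notes)}, Springer, 2005.

\bibitem{Teleman} N.~Teleman, \emph{The index of signature operators on
Lipschitz manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 39--78.

\bibitem{Thurston} P.~Thurston, \emph{4-dimensional Busemann \(G\)-spaces are
4-manifolds}, Differential Geom. Appl. \textbf{6} (1996), 245--270.

\bibitem{Waldhausen} F.~Waldhausen, \emph{Algebraic \(K\)-theory of spaces, a
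manifold approach}, Current Trends in Algebraic Topology, Part~1, CMS Conf.
Proc. \textbf{2}, Amer. Math. Soc., 1982, 141--184.

\bibitem{Weiss86} M.~Weiss, \emph{Sph\`eres exotiques et l'espace de Whitehead},
C. R. Acad. Sci. Paris S\'er. I \textbf{303} (1986), 885--888.

\bibitem{Weiss93} M.~Weiss, \emph{Pinching and concordance theory},
J. Differential Geom. \textbf{38} (1993), 387--416.

\bibitem{WWSurvey} M.~Weiss and B.~Williams, \emph{Automorphisms of manifolds},
Surveys on Surgery Theory, Vol.~2, Ann. of Math. Stud. \textbf{149}, Princeton
Univ. Press, 2001, 165--220.

\bibitem{WWIII} M.~Weiss and B.~Williams, \emph{Automorphisms of manifolds and
algebraic \(K\)-theory: Part III}, Mem. Amer. Math. Soc. \textbf{231} (2014),
no.~1084.

\bibitem{Witten} E.~Witten, \emph{Supersymmetry and Morse theory},
J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
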